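\documentclass{amsart}
\usepackage{amssymb}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Q{{\mathbb Q}}
\newcommand\cW{{\mathcal W}}
\newcommand\CC{\operatorname{CC}}
\newcommand\reg{{\mathrm{reg}}}
\renewcommand\Re{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Lipschitz geometry and Whitney conditions]{Lipschitz geometry of complex analytic families:\\ Whitney conditions in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a one-parameter family of complex analytic germs satisfies Whitney's conditions, and so is equimultiple, if its members are related by uniformly bilipschitz homeomorphisms which preserve the distance to the origin. There is no restriction on dimension, codimension or singular locus, although from dimension three on such homeomorphisms do not preserve the multiplicity of individual germs. For an arbitrary Lipschitz trivial family we prove a dichotomy: either Whitney's condition (b) holds, or some limit of secants is perpendicular to the corresponding limit of tangent spaces.
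\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to deduce Whitney's conditions from Lipschitz geometry for families of complex analytic germs of any dimension and codimension. Analytic sets are reduced and carry the outer metric, that is, the distance of the ambient space.

\subsection*{Equisingularity}
For families of normal surfaces in $\C^3$, Neumann and Pichon \cite{NP} showed that constant Lipschitz geometry, Lipschitz triviality and Zariski equisingularity are equivalent. By Speder's theorem \cite{Sp}, each of them then implies Whitney's conditions. To pass from the metric to equisingularity, they read off the multiplicity and the polar curve from the Lipschitz geometry of a single germ.

This route is closed in higher dimension. Multiplicity is a Lipschitz invariant of surfaces \cite{FFS}, but Birbrair, Fernandes, Sampaio and Verbitsky \cite{BFSV} found bilipschitz equivalent cones of different degrees in every dimension $\ge3$. For hypersurfaces and ambient homeomorphisms the invariance of multiplicity is a conjecture, recently proved in $\C^4$ by Sampaio \cite{S2}. Comte \cite{C} proved invariance in all dimensions for bilipschitz constants close to $1$, the required closeness depending on the multiplicities. Topological triviality gives equimultiplicity for isolated hypersurface singularities \cite{FP}, but it does not give Whitney's conditions \cite{BS}.

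We show that families are more rigid than individual germs. Let $(X,0)\subset(\C^N,0)$ have pure dimension and let $(Y,0)\subset (X,0)$ be a complex submanifold. For distinct points $z\in X_\reg$ and $y\in Y$, denote by $\sigma_X(z,y)$ the sine of the angle between $z-y$ and $T_zX$. We call $X$ \emph{Whitney regular along $Y$} if $\sigma_X(z,y)\to0$ as $z,y\to0$. This is condition (b) for the pair $(X_\reg,Y)$, and it implies condition (a).

\begin{theorem}\label{th:fibres}
Let $(X,0)\subset(\C^n\times\C,0)$ have pure dimension, contain $Y=\{0\}\times\C$, and have no component in $\C^n\times\{0\}$. Let $X_t\subset\C^n$ be its fibres. Suppose that there are $K$, $\epsilon>0$, a sequence of nonzero values $t_j\to0$, and $K$-bilipschitz homeomorphisms
$$\phi_j\colon X_0\cap B(0,\epsilon)\to X_{t_j}\cap B(0,\epsilon)\quad\text{with}\quad|\phi_j(x)|=|x|\,.$$
Then $X$ is Whitney regular along $Y$. In particular, $X$ and its polar varieties are equimultiple along $Y$.
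\end{theorem}

The last sentence follows from the preceding one by theorems of Hironaka \cite{H} and Teissier \cite[V.1.2]{T}. The maps $\phi_j$ need not be subanalytic or extend to the ambient space, and no relation between them is required.

Preserving the distance to $Y$ is the usual control condition of Thom--Mather theory. Conditions of this kind also appear in the work of Comte, Milman and Trotman \cite{CMT} on multiplicity. For a single semialgebraic equivalence the condition costs nothing, by a theorem of Valette \cite{V}. In particular, the cones of \cite{BFSV} are equivalent by maps which preserve the distance to the vertex.

\subsection*{Lipschitz trivial families}
We say that $X$ is \emph{Lipschitz trivial along $Y$} if there are a complex analytic germ $(A,0)$ and a germ of bilipschitz homeomorphism $\Phi\colon A\times Y\to X$ with $\Phi(0,y)=y$. In the next theorem nothing more is asked of $\Phi$, and $Y$ may have any dimension.

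\begin{theorem}\label{th:trivial}
Let $X$ have pure dimension and be Lipschitz trivial along $Y$. The following are equivalent:
\begin{enumerate}
\item\label{it:b} $X$ is Whitney regular along $Y$;
\item\label{it:polar} the polar multiplicities of $X$ are constant on $Y$ near $0$;
\item\label{it:delta} $\limsup_{z,y\to0}\sigma_X(z,y)<1$;
\item\label{it:radius} there is $\epsilon>0$ such that every sphere with centre $c$ and radius $r$ satisfying $|c|<\epsilon$, $r<\epsilon$ and $d(c,Y)<\epsilon r$ is transverse to $X_\reg$.
\end{enumerate}
\end{theorem}

The equivalence of \eqref{it:b} and \eqref{it:polar} is Teissier's theorem, \eqref{it:b}$\Rightarrow$\eqref{it:delta} is trivial, and \eqref{it:delta}$\Leftrightarrow$\eqref{it:radius} is elementary. The content of the theorem is \eqref{it:delta}$\Rightarrow$\eqref{it:b}.

Condition \eqref{it:delta} is condition $(\delta)$ of Bekka and Trotman, who asked whether $(\delta)$ and (a) together imply (b) for complex analytic sets \cite{BT}. Trotman and van Straten \cite{TvS} showed that they imply equimultiplicity for families of hypersurfaces. Theorem \ref{th:trivial} answers the question for Lipschitz trivial families, without assuming (a).

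\begin{corollary}\label{cor:controlled}
Let $X\subset\C^n\times\C^k$ have pure dimension, let $Y=\{0\}\times\C^k$, and let $\Phi\colon A\times Y\to X$ be a Lipschitz trivialization with $A\subset\C^n$. Then $X$ is Whitney regular along $Y$ in each of the following cases:
\begin{enumerate}
\item $\Phi(x,t)=(\phi_t(x),t)$ with $|\phi_t(x)|=|x|$;
\item $\Phi-\mathrm{id}$ has Lipschitz constant less than $1/\sqrt2$.
\end{enumerate}
\end{corollary}

The corollary applies equally to every pure-dimensional analytic subset $\Phi(A'\times Y)$ with $A'\subset A$ analytic. So if such a $\Phi$ trivializes a complex analytic stratification, every stratum satisfies Whitney's conditions along $Y$.

We do not prove that Lipschitz triviality alone implies Whitney regularity. Remark \ref{rk:open} describes a situation which our method does not exclude.

\subsection*{Outline}
If condition (b) fails, then rescaling $X$ along an arc in $Y$ produces a limit of conormal spaces with a component which is not the conormal space of a cone. Lipschitz geometry forces the tangent hyperplanes of this component to stay at bounded distance from the origin. By projective duality, the farthest one is perpendicular to the radius at a point of contact, and this contradicts \eqref{it:delta}.

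Part 1 contains the conormal geometry, Part 2 proves the bound, and Part 3 proves the results stated above. Taking limits of rescaled bilipschitz maps is an idea we borrow from the study of tangent cones by Bernig--Lytchak \cite{BL} and Sampaio \cite{S1}.

\section*{\bf Part 1: Conormal geometry}

\section{Preliminary: degenerations and characteristic cycles}

We write points of $T^*\C^N$ as pairs $(z,\xi)$, with $\xi$ a complex linear form, and put
$$\theta(z,\xi):=\xi(z)\,.$$
The \emph{conormal space} $\Lambda_W$ of an analytic set $W$ is the closure of the conormal bundle of $W_\reg$. A \emph{conic Lagrangian} is a closed analytic set of pure dimension $N$, invariant under scaling of $\xi$, on whose regular part the form $\xi\cdot dz$ vanishes. The irreducible ones are exactly the $\Lambda_W$ with $W$ irreducible. The pullback of $\xi\cdot dz$ by any holomorphic map from a manifold into a conic Lagrangian is zero. See \cite[Chapter VIII]{KS} and \cite{LT}.

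A constructible function $\alpha$ has a \emph{characteristic cycle} $\CC(\alpha)$, a locally finite integer combination of irreducible conic Lagrangians, whose support we denote by $|\CC(\alpha)|$. The map $\CC$ is additive, local and invariant under changes of coordinates. Up to sign, it takes a product with a manifold to a product with the zero section. If $V$ is algebraic, so is $|\CC(1_V)|$. If $V$ has pure dimension, $|\CC(1_V)|$ contains $\Lambda_V$. See \cite[Chapter IX]{KS} or \cite{MS}.

We say that sets $E_j$ \emph{converge} to $E$ if each point of $E$ is the limit of a sequence $e_j\in E_j$, and each accumulation point of any such sequence lies in $E$.

\begin{definition}[\bf Degenerations]
A \emph{degeneration} over an open set $U\subset\C^N$ is a closed analytic subset $\cW$, of pure dimension $d+1$, of a neighbourhood of $U\times\{0\}$ in $U\times\C$, such that the last coordinate $s$ is nonconstant on each irreducible component. We denote its fibres by $W_s\subset U$.
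\end{definition}

The function $s$ is open on $\cW$, so $W_{s_j}$ converges to $W_0$ whenever $s_j\to0$. For instance, if $(P,0)$ is a germ of pure dimension, the sets $s^{-1}P$ with $s\ne0$ are the fibres of a degeneration over the whole ambient space. Its special fibre is the tangent cone of $P$.

We collect the known results we need. Cohomology $H^*$ and intersection cohomology $IH^*$ have rational coefficients, and balls are open.

\begin{proposition}\label{prop:known}
Let $\cW$ be a degeneration.
\begin{enumerate}
\item\label{it:milnor} Let $p\in W_0$. For $0<r'\le r$ small and $0<|s|\ll r'$, restriction from $W_s\cap B(p,r)$ to $W_s\cap B(p,r')$ is an isomorphism on $H^*$ and on $IH^*$. The dimensions of these groups do not depend on $r$ and $s$. We call $F_p:=W_s\cap B(p,r)$ the \emph{Milnor fibre} at $p$.
\item\label{it:limit} For every sequence of nonzero values $s_j\to0$, the spaces $\Lambda_{W_{s_j}}$ converge to one and the same conic Lagrangian $L(\cW)$.
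\item\label{it:beta} The function
$$\beta_\cW(p):=\sum_i(-1)^{d+i}\dim IH^i(F_p)\,,$$
extended by zero outside $W_0$, is constructible, and $L(\cW)\subset|\CC(\beta_\cW)|$.
\item\label{it:massey} If every Milnor fibre of $\cW$ has the cohomology of a point, then $|\CC(1_\cW)|$ contains the covector $ds$ at no point of $\{s=0\}$.
\end{enumerate}
\end{proposition}

Item \eqref{it:milnor} is L\^e's fibration theorem \cite{Le} together with Thom's first isotopy lemma. Item \eqref{it:limit} is the principle of Lagrangian specialization \cite{LT,Sab}. Item \eqref{it:massey} is \cite[Proposition 2.6]{Ma} for the constant sheaf.

For \eqref{it:beta}, let $IC$ be the intersection complex of $\cW$. Then $\beta_\cW$ is the stalk Euler characteristic of the nearby cycles $\psi_sIC[-1]$. By the specialization theorem of Sabbah and Ginsburg \cite{Sab,G} (see also \cite{MS}), its characteristic cycle is obtained from that of $IC$ as follows. Components lying over $\{s=0\}$ are dropped, and each other component is replaced by the special fibre of the corresponding relative conormal space, with positive multiplicities. Since $IC$ is perverse, its characteristic cycle is effective, and it contains the conormal space of $\cW$. So no cancellation occurs.

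The next lemma is also known \cite{LT}.

\begin{lemma}\label{le:cone}
Let $D$ be an irreducible analytic set and $p\in D$. If a linear form $\ell$ vanishes on the tangent cone of $D$ at $p$, then $(p,\ell)\in\Lambda_D$.
\end{lemma}

\begin{proof}
Let $L$ be the conormal limit of the degeneration $s^{-1}(D-p)$. It is a conic Lagrangian which projects onto the tangent cone, so it contains $\Lambda_C$ for each irreducible component $C$ of that cone. Hence $(v,\ell)\in L$ for $v\in C$. Thus $\ell$ is a limit of covectors conormal to $D$ at points tending to $p$.
\end{proof}

\section{The farthest tangent hyperplane}

For $(z,\xi)\in\Lambda_W$ with $\xi\ne0$, the number $|\theta|/|\xi|$ is the distance from the origin to the tangent hyperplane $z+\ker\xi$. If $W$ is algebraic and $\theta$ vanishes on $\Lambda_W$, the Euler vector field is tangent to $W_\reg$, so $W$ is a cone. In that case $\Lambda_W$ is also invariant under scaling of $z$.

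\begin{proposition}\label{prop:farthest}
Let $W\subset\C^N$ be an irreducible algebraic set. Suppose that $|\theta|\le c|\xi|$ on $\Lambda_W$ for some constant $c$, and that $\theta$ is not identically zero on $\Lambda_W$. Then there is $(z_0,\xi_0)\in\Lambda_W$ with
$$\xi_0(z_0)=|\xi_0|\,|z_0|=1\,.$$
\end{proposition}

\begin{proof}
We first recall biduality in affine form. Put $M:=\Lambda_W\cap\{\theta=1\}$. As $\Lambda_W\cap\{\theta\ne0\}\cong M\times\C^*$, the set $M$ is irreducible of dimension $N-1$. On $M$ we have $\xi\cdot dz=0$ and $d\theta=0$, hence $z\cdot d\xi=0$. The set
$$M':=\{(\mu z,\xi):(z,\xi)\in M,\ \mu\in\C^*\}$$
is closed in $\{\theta\ne0\}$. Its closure $\overline{M'}$ is irreducible of dimension $N$, is invariant under scaling of $z$, and $z\cdot d\xi$ vanishes on it. Exchanging the roles of $z$ and $\xi$, we see that $\overline{M'}$ is the conormal space of an irreducible algebraic subset $D$ of the dual space. This $D$ is the closure of the projection of $M$.

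By hypothesis $|\xi|\ge1/c$ on $D$. Let $\xi_0\ne0$ be a point of $D$ of least norm. For $\xi\in D$ we have
$$0\le|\xi|^2-|\xi_0|^2=2\Re\langle\xi-\xi_0,\xi_0\rangle+|\xi-\xi_0|^2\,.$$
So $\Re\langle v,\xi_0\rangle\ge0$ for all $v$ in the tangent cone of $D$ at $\xi_0$. This is a complex cone, so $\langle v,\xi_0\rangle$ vanishes on it.

Let $z_1\in\C^N$ be the vector with $\xi(z_1)=\langle\xi,\xi_0\rangle$ for all $\xi$; thus $|z_1|=|\xi_0|$. By Lemma \ref{le:cone}, $(z_1,\xi_0)\in\overline{M'}$. Since $\theta(z_1,\xi_0)=|\xi_0|^2\ne0$, this point lies in $M'$. Then $z_0:=z_1/|\xi_0|^2$ satisfies $(z_0,\xi_0)\in M$ and $|\xi_0|\,|z_0|=1$.
\end{proof}

\section*{\bf Part 2: Conormal limits from Lipschitz geometry}

\section{Invariance of Milnor fibres}

A bilipschitz map does not act on conormal spaces. We reach them through Milnor fibres.

\begin{lemma}\label{le:milnor}
Let $\cW$ and $\cW'$ be degenerations, let $p\in W_0$ and $q\in W'_0$, and let $s_j,s'_j\to0$ be nonzero. Suppose there are $K\ge1$, $r_0>0$ and $K$-bilipschitz homeomorphisms $h_j$ from an open subset of $W_{s_j}$ containing $W_{s_j}\cap B(p,r_0)$ onto an open subset of $W'_{s'_j}$ containing $W'_{s'_j}\cap B(q,r_0)$. Suppose also that $h_j(p_j)\to q$ for some sequence $p_j\to p$. Then the Milnor fibres at $p$ and at $q$ have the same Betti numbers, both for $H^*$ and for $IH^*$.
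\end{lemma}

\begin{proof}
Fix a small $r>0$. For large $j$ we have inclusions of open subsets of $W_{s_j}$:
$$W_{s_j}\cap B(p,r)\ \subset\ h_j^{-1}\bigl(B(q,2Kr)\bigr)\ \subset\ W_{s_j}\cap B(p,4K^2r)\,.$$
By Proposition \ref{prop:known}\eqref{it:milnor}, restriction from the third set to the first is an isomorphism. It factors through the middle set, which is homeomorphic to the Milnor fibre at $q$. Both theories are topological invariants (see \cite{GM} for $IH^*$), so the Betti numbers at $p$ are at most those at $q$. The hypotheses are symmetric, so we have equality.
\end{proof}

\section{Analytic sets which are bilipschitz to cones}

\begin{proposition}\label{prop:bounded}
Let $V\subset\C^N$ and $C\subset\C^{N'}$ be closed analytic sets of pure dimension $d$, with $C$ invariant under positive dilations. Suppose there is a bilipschitz homeomorphism $h\colon C\to V$ with $h(0)=0$. Then $V$ is algebraic, and $|\theta|\le c|\xi|$ on $|\CC(1_V)|$ for some constant $c$.
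\end{proposition}

\begin{proof}
The $2d$-dimensional volume of $C\cap B(0,R)$ is proportional to $R^{2d}$. So that of $V\cap B(0,R)$ is $O(R^{2d})$, and $V$ is algebraic by Stoll's theorem \cite{St}.

Let $\mathcal V$ be the closure of $\{(sz,s):z\in V,\ s\ne0\}$. It is a degeneration over $\C^N$ with fibres $sV$ for $s\neq0$. Take $s_j=1/j$. The maps
$$h_j\colon C\to s_jV\,,\qquad h_j(p)=s_jh(p/s_j)\,,$$
are uniformly bilipschitz and fix the origin. Any point $q$ of the special fibre is a limit of points $q_j\in s_jV$. The points $h_j^{-1}(q_j)$ are bounded, so a subsequence converges in $C$. We compare $\mathcal V$ with the constant degeneration $C\times\C$, whose Milnor fibres are contractible. By Lemma \ref{le:milnor}, every Milnor fibre of $\mathcal V$ has the cohomology of a point. By Proposition \ref{prop:known}\eqref{it:massey}, $ds$ does not belong to $|\CC(1_{\mathcal V})|$ over $\{s=0\}$.

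Now suppose the inequality fails. Then there are $(z_j,\xi_j)\in|\CC(1_V)|$ with $\xi_j(z_j)=-1$ and $\xi_j\to0$; hence $|z_j|\to\infty$. Over $\{s\ne0\}$ the change of coordinates $w=sz$ identifies $\mathcal V$ with $V\times\C^*$, and
$$s\,\xi\cdot dz=\xi\cdot dw-\xi(z)\,ds\,.$$
So $|\CC(1_{\mathcal V})|$ contains the covector $\xi_j\cdot dw+ds$ at the point $(z_j/|z_j|,1/|z_j|)$. A subsequence converges to the covector $ds$ at a point of $\{s=0\}$, a contradiction.
\end{proof}

\section{Lipschitz conical degenerations}

\begin{lemma}\label{le:decomposition}
Let $\alpha$ be a constructible function with finitely many values on an analytic set $M$. There is a canonical finite expression $\alpha=\sum n_i1_{M_i}$ with each $M_i$ closed, analytic and of pure dimension. If $h\colon M\to M'$ is a homeomorphism of analytic sets and $\alpha'=\alpha\circ h^{-1}$ is constructible, then $h$ takes the sets of the expression for $\alpha$ to the corresponding sets for $\alpha'$.
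\end{lemma}

\begin{proof}
We may assume $\alpha\ne0$. Let $2d$ be the topological dimension of $\{\alpha\ne0\}$. For each integer $c\ne0$, let $M_c$ be the closure of the set of points near which $\alpha^{-1}(c)$ is a topological manifold of dimension $2d$. It is the union of the $d$-dimensional components of the analytic set $\overline{\alpha^{-1}(c)}$. The function $\alpha-\sum_cc\,1_{M_c}$ is constructible and its support has complex dimension less than $d$, so we may continue by induction. The construction uses only the function and the topology of $M$.
\end{proof}

\begin{definition}[\bf Lipschitz conical]
A degeneration $\cW$ over $\C^N$ is \emph{Lipschitz conical} along a sequence of nonzero values $s_j\to0$ if there are an analytic germ $(P,0)$ of pure dimension, nonzero numbers $\lambda_j\to0$, radii $R_j\to\infty$ and a constant $K$ with the following property. For each $j$ there is a $K$-bilipschitz homeomorphism $h_j$, with $h_j(0)=0$, from an open subset of $\lambda_j^{-1}P$ onto an open subset of $W_{s_j}$, and these subsets contain all points of $\lambda_j^{-1}P$, resp.\ $W_{s_j}$, of norm less than $R_j$.
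\end{definition}

The following is the key result for both theorems.

\begin{proposition}\label{prop:key}
Let $\cW$ be Lipschitz conical along $(s_j)$.
\begin{enumerate}
\item\label{it:key1} $L(\cW)$ is a finite union of conormal spaces of irreducible algebraic sets, and $|\theta|\le c|\xi|$ on it for some $c$.
\item\label{it:key2} Suppose there is $\delta<1$ such that, over any fixed ball and for all large $j$, we have $|\theta|\le\delta|\xi||z|$ on $\Lambda_{W_{s_j}}$. Then $\theta=0$ on $L(\cW)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal P$ be the degeneration $s^{-1}P$, whose special fibre is the tangent cone $C$ of $P$. After passing to a subsequence, the graphs of the $h_j$ converge to a subset of $C\times W_0$. The bilipschitz inequalities pass to the limit, so this subset is the graph of a $K$-bilipschitz map $h$ with $h(0)=0$. Each point of $C$ is a limit of points $p_j\in\lambda_j^{-1}P$, and $h_j(p_j)$ is bounded, so $h$ is defined on all of $C$. By the same argument it maps onto $W_0$.

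Lemma \ref{le:milnor} gives $\beta_\cW\circ h=\beta_{\mathcal P}$. For $\mu>0$ we have
$$s^{-1}P\cap B(\mu p,\mu r)=\mu\bigl((\mu s)^{-1}P\cap B(p,r)\bigr)\,,$$
so $\beta_{\mathcal P}$ is invariant under positive dilations. Being constructible near $0$, it takes only finitely many values. We apply Lemma \ref{le:decomposition} to $h$ and to the dilations of $C$. We obtain
$$\beta_\cW=\sum_in_i1_{V_i}\,,\qquad V_i=h(C_i)\,,$$
where $C_i$ and $V_i$ are analytic of pure dimension and $C_i$ is invariant under positive dilations. By Proposition \ref{prop:known}\eqref{it:beta},
$$L(\cW)\subset|\CC(\beta_\cW)|\subset\bigcup_i|\CC(1_{V_i})|\,.$$
All these sets have pure dimension $N$, so each component of $L(\cW)$ is a component of some $|\CC(1_{V_i})|$. Now \eqref{it:key1} follows from Proposition \ref{prop:bounded}.

Under the hypothesis of \eqref{it:key2}, the inequality $|\theta|\le\delta|\xi||z|$ holds on $L(\cW)$ by Proposition \ref{prop:known}\eqref{it:limit}. If $\theta$ were not identically zero on some component, \eqref{it:key1} and Proposition \ref{prop:farthest} would give a point at which it fails.
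\end{proof}

\section*{\bf Part 3: Lipschitz geometry implies Whitney's conditions}

\section{Secants and tangents}

We will use the formula
$$\sigma_X(z,y)=\max\Bigl\{\frac{|\xi(z-y)|}{|z-y|}:\ |\xi|\le1,\ \xi|_{T_zX}=0\Bigr\}\,.$$

\begin{lemma}\label{le:arc}
Suppose that $X$ is not Whitney regular along $Y$. Then there are a holomorphic arc $y(s)$ in $Y$ with $y(0)=0$ and an integer $m\ge1$ such that the degeneration $\mathcal Z$ over $\C^N$ with fibres
$$Z_s=s^{-m}\bigl(X-y(s)\bigr)\qquad(s\ne0)$$
has $\theta\not\equiv0$ on $L(\mathcal Z)$.
\end{lemma}

\begin{proof}
Consider the quadruples $(z,y,[z-y],[\xi])$ with $z\in X_\reg$, $y\in Y$, $z\ne y$, and $\xi\ne0$ conormal to $X$ at $z$. They form a difference $\Gamma$ of two analytic subsets of $X\times Y\times\mathbb P^{N-1}\times\check{\mathbb P}^{N-1}$. By hypothesis the closure of $\Gamma$ contains a point $(0,0,[v],[\xi])$ with $\xi(v)\ne0$.

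Curve selection gives a holomorphic arc starting at this point and lying in $\Gamma$ for $s\ne0$. Along it write $z(s)-y(s)=s^mv(s)$ with $v(0)\ne0$, and represent the last entry by $\xi(s)$ with $\xi(0)\ne0$. Then $(v(s),\xi(s))\in\Lambda_{Z_s}$. So $(v(0),\xi(0))$ is a point of $L(\mathcal Z)$ at which $\theta\ne0$.
\end{proof}

\begin{lemma}\label{le:angle}
Let $(A,0)\subset\C^n$ be an analytic germ and $Y=\{0\}\times\C^k$, where $k\ge0$. Let $\Phi$ be a $K$-bilipschitz map from a neighbourhood of $0$ in $A\times\C^k$ into an analytic set $X\subset\C^n\times\C^k$, equal to the identity on $Y$. Assume one of the following:
\begin{enumerate}
\item $|\Phi(p)-y|=|p-y|$ for all $p$ and all $y\in Y$;
\item $\Phi-\mathrm{id}$ is $c$-Lipschitz with $c<1/\sqrt2$.
\end{enumerate}
Then there are $\delta<1$ and $\rho>0$, depending only on $A$ and on $K$ or $c$, such that $\sigma_X(z,y)\le\delta$ whenever $z=\Phi(a,t)\in X_\reg$, $|a|<\rho$ and $y\in Y\smallsetminus\{z\}$.
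\end{lemma}

\begin{proof}
Take a Whitney stratification of $A$ with $\{0\}$ as a stratum, and fix $0<\kappa\le1/2$. By condition (b) at the origin, there is $\rho$ such that for $|a|<\rho$ the stratum through $a$ has a tangent vector at $a$ within $\kappa|a|$ of the vector $a$. Put $p=(a,t)$. Adding a vector along $Y$, we get a smooth path $p(\lambda)$ in $A\times\C^k$ with $p(0)=p$ whose initial velocity $u$ satisfies
$$|u-(p-y)|\le\kappa|p-y|\,.$$
Let $v$ be an accumulation point of $\bigl(\Phi(p(\lambda))-z\bigr)/\lambda$ as $\lambda\to0$. Then $v\in T_zX$ and $|v|\le K|u|$.

In the first case, $|\Phi(p(\lambda))-y|^2=|p(\lambda)-y|^2$ gives
$$\Re\langle v,z-y\rangle=\Re\langle u,p-y\rangle\ge\tfrac12|z-y|^2\,,$$
while $|v|\le\frac32K|z-y|$. So the cosine of the angle between $v$ and $z-y$ is at least $1/(3K)$.

In the second case, $|v-u|\le c|u|$ and $|(z-y)-(p-y)|\le c|p-y|$. So $v\ne0$, and the angle between $v$ and $z-y$ is at most $2\arcsin c+\arcsin\kappa$. This is less than $\pi/2$ if $\kappa$ is small.
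\end{proof}

\section{Lipschitz trivial families}

\begin{proof}[Proof of Theorem \ref{th:trivial}]
We start with \eqref{it:delta}$\Leftrightarrow$\eqref{it:radius}. A sphere with centre $c$ and radius $r$ fails to be transverse to $X_\reg$ at $z$ exactly when $z-c$ is perpendicular to $T_zX$. If this happens and $|c-y|<\epsilon r$ with $y\in Y$ and $\epsilon<1$, then $\sigma_X(z,y)\ge\sqrt{1-\epsilon^2}$.

Conversely, suppose $\sigma:=\sigma_X(z,y)>0$, and let $\nu$ be the component of $z-y$ normal to $T_zX$. The sphere with centre $c=z-\nu$ and radius $r=|\nu|$ is not transverse at $z$, and $|c-y|/r=\sqrt{1-\sigma^2}/\sigma$. This tends to $0$ as $\sigma\to1$.

It remains to prove \eqref{it:delta}$\Rightarrow$\eqref{it:b}. A holomorphic change of coordinates tangent to the identity affects neither Lipschitz triviality nor $\limsup\sigma_X$. So we may assume that $Y$ is linear.

Suppose \eqref{it:b} fails, and take $y(s)$, $m$ and $\mathcal Z$ from Lemma \ref{le:arc}. Choose nonzero $s_j\to0$ and put $y_j=y(s_j)$, $\lambda_j=s_j^m$ and $P=A\times Y$. As $P$ is invariant under translations along $Y$, the maps
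$$h_j(p)=\lambda_j^{-1}\Bigl(\Phi\bigl((0,y_j)+\lambda_jp\bigr)-y_j\Bigr)$$
show that $\mathcal Z$ is Lipschitz conical along $(s_j)$.

Choose $\delta$ with $\limsup\sigma_X<\delta<1$. A point $w$ of $Z_{s_j}$ in a fixed ball corresponds to the point $y_j+\lambda_jw$ of $X$, which is near $0$ for large $j$. So $|\xi(w)|\le\delta|\xi||w|$ for conormal covectors at such regular points $w$, and by continuity on all of $\Lambda_{Z_{s_j}}$ over the ball. By Proposition \ref{prop:key}\eqref{it:key2}, $\theta=0$ on $L(\mathcal Z)$. This contradicts the choice of $\mathcal Z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:controlled}]
The two cases of the corollary fall under the two cases of Lemma \ref{le:angle}. That lemma gives condition \eqref{it:delta} of Theorem \ref{th:trivial}.
\end{proof}

\section{Families with uniformly equivalent fibres}

\begin{proof}[Proof of Theorem \ref{th:fibres}]
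We write covectors on $\C^n\times\C$ as $(\eta,\tau)$. Since the $\phi_j$ preserve the norm, we are free to decrease $\epsilon$. Thus $X$ is a degeneration over $B(0,\epsilon)$.

\subsection*{Step 1: the covector $dt$}
Let $q\in X_0\cap B(0,\epsilon)$, and choose $q_j\in X_{t_j}$ tending to $q$. A subsequence of $\phi_j^{-1}(q_j)$ converges to a point of $X_0$ of norm $|q|$. We compare $X$ with the constant degeneration $X_0\times\C$ by Lemma \ref{le:milnor}, and find that the Milnor fibre of $X$ at $q$ has the cohomology of a point. By Proposition \ref{prop:known}\eqref{it:massey}, $\Lambda_X$ does not contain $dt$ at the origin. So there is a constant $b$ such that near the origin
\begin{equation}\label{eq:nonchar}
|\tau|\le b|\eta|\quad\text{on }\Lambda_X\,.
\end{equation}
In particular, $t$ is a submersion on $X_\reg$. If $(\eta,\tau)$ is conormal to $X$ at a regular point $(x,t)$, then $\eta$ is therefore conormal to $X_t$ at $x$.

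\subsection*{Step 2: rescaled fibres}
For integers $a,m\ge1$, let $\mathcal X_{a,m}$ be the degeneration over $\C^n$ with fibres $s^{-m}X_{s^a}$ for $s\ne0$. Choose $s_j$ with $s_j^a=t_j$. The maps $p\mapsto s_j^{-m}\phi_j(s_j^mp)$ show that $\mathcal X_{a,m}$ is Lipschitz conical along $(s_j)$, with $P=X_0$.

By Lemma \ref{le:angle} with $k=0$, there are $\delta<1$ and $\rho>0$, independent of $j$, such that $|\eta(x)|\le\delta|\eta||x|$ on $\Lambda_{X_{t_j}}$ over $B(0,\rho)$. So Proposition \ref{prop:key} applies, and $L(\mathcal X_{a,m})$ is a finite union of conormal spaces of cones. It is invariant under scaling of $x$, and $\eta(x)=0$ on it.

\subsection*{Step 3: the rescaled total space}
Suppose $X$ is not Whitney regular along $Y$. Take $y(s)=(0,t(s))$, $m$ and $\mathcal Z$ from Lemma \ref{le:arc}, and an irreducible component $\Lambda_W$ of $L(\mathcal Z)$ on which $\theta\not\equiv0$. We write $(x,u)$ for the rescaled coordinates, so that $(x,u)\in Z_s$ if and only if $s^mx\in X_{t(s)+s^mu}$, and
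$$\theta=\eta(x)+\tau u\,.$$
Inequality \eqref{eq:nonchar} passes to $\Lambda_W$. So $du$ is nowhere conormal to $W$, and $u$ is not constant on $W$.

Let $a$ be the minimum of $m$ and the order of $t(s)$. Then $t(s)+s^mu=s^ag(s,u)$ with $g$ holomorphic, and $g(0,u)$ vanishes for at most one value of $u$. We claim that
\begin{equation}\label{eq:claim}
(x,\eta)\in L(\mathcal X_{a,m})\quad\text{for all }(x,u,\eta,\tau)\in\Lambda_W\,.
\end{equation}
By density it is enough to check this when $g(0,u)\ne0$. The point is then a limit of conormal vectors $(x_i,u_i,\eta_i,\tau_i)$ at regular points of $Z_{s_i}$, for some nonzero $s_i\to0$. We can write $t(s_i)+s_i^mu_i=(\mu_is_i)^a$ with $\mu_i\to\mu\ne0$. By Step 1, $\eta_i$ is conormal at $\mu_i^{-m}x_i$ to the fibre of $\mathcal X_{a,m}$ over $\mu_is_i$. Hence $(\mu^{-m}x,\eta)\in L(\mathcal X_{a,m})$, and \eqref{eq:claim} follows from the scaling invariance in Step 2.

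By \eqref{eq:claim}, the function $\eta(x)$ and the form $\eta\cdot dx$ both vanish on the regular part of $\Lambda_W$. The form $\eta\cdot dx+\tau\,du$ vanishes there too, because $\Lambda_W$ is a conic Lagrangian. So $\tau\,du=0$. As $u$ is not constant and $\Lambda_W$ is irreducible, $\tau=0$ on $\Lambda_W$. Therefore $\theta=\eta(x)+\tau u=0$ on $\Lambda_W$, a contradiction.
\end{proof}

\section{Examples}

Two examples show that Theorem \ref{th:fibres} needs both the Lipschitz hypothesis and the complex structure.

\begin{example}
The Brian\c con--Speder family $z^5+ty^6z+y^7x+x^{15}=0$ is not Whitney regular along the $t$-axis \cite{BS}. For small $t$ its members are weighted homogeneous with fixed weights and have isolated singularities. So their links in the unit sphere form a smoothly trivial family. Each nonzero orbit of the weighted action of the positive reals meets each sphere about the origin exactly once. Extending the trivialization along these orbits gives a topological trivialization which preserves $t$ and the distance to the axis.
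\end{example}

\begin{example}
Let $X=\{(x,g(x,t),t)\}\subset\R^3$, where $g$ is the Lipschitz function $tx^2/(x^2+t^2)$, and let $Y$ be the $t$-axis. The function $r=\operatorname{sign}(x)\sqrt{x^2+g^2}$ is Lipschitz and $\partial r/\partial x\ge2/\sqrt5$ for $x\ne0$. So $(r,t)\colon X\to\R^2$ is a semialgebraic bilipschitz trivialization preserving $t$ and the distance to $Y$. But for $x\ne0$ the tangent plane at $(x,0,0)$ is spanned by $(1,0,0)$ and $(0,1,1)$, so even condition (a) fails.
\end{example}

\begin{remark}\label{rk:open}
Suppose a complex cone $V$ is Lipschitz trivial along a line $Y$ through its vertex. It is Whitney regular along $Y$ only if it is invariant under translation by $Y$. If $V$ is smooth at the nonzero points of $Y$, it is a topological manifold, and hence linear by Prill's theorem \cite{P}. In general we cannot show that $V$ is invariant. Rescaling along $y(s)=sy_0$ with $m=1$ gives the constant degeneration $V-y_0$, for which the bound of Proposition \ref{prop:key}\eqref{it:key1} holds automatically. A proof that Lipschitz triviality alone implies Whitney regularity would have to settle this case.
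\end{remark}

\end{document}
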